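\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\COND}{\textsf{COND}}
\newcommand{\PCOND}{\textsf{PCOND}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\tO}{\tilde{O}}

\title{Testing distributions with conditional samples:\\ a short proof from two coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne, Ron and Servedio showed that conditional samples make four basic tasks on distributions over $[N]$ solvable with $\mathrm{poly}(\log N,1/\eps)$ queries, and in several cases with $\mathrm{poly}(1/\eps)$ queries. The tasks are testing uniformity, testing equivalence to a known distribution, testing equivalence of two unknown distributions, and estimating the distance to uniformity.

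We derive all of their upper bounds for general and for pair queries from one algorithm with a short, elementary analysis. For a point $x$, three queries flip either of two coins whose biases are \emph{exactly} in the ratio $D_1(x):D_2(x)$. Counting heads estimates this ratio, and averaging over $x$ estimates the variation distance. The argument also gives more than the original statement. It estimates the distance to any known distribution with $\tO(1/\eps^2)$ queries, and the distance between two unknown distributions with $\tO((\log N)/\eps^2)$ pair queries.
\end{abstract}

\section{Introduction}

\subsection{Background: the cost of ordinary samples}

A distribution tester must decide whether an unknown distribution has a given property or is $\eps$-far from having it \cite{BFRSW00}. With independent samples alone, this is expensive on a large domain $[N]=\{1,\dots,N\}$. Testing uniformity takes $\Theta(\sqrt N/\eps^2)$ samples \cite{Pan08}, and estimating the distance to uniformity takes $\Omega(N/\log N)$ \cite{VV11}. Canonne, Ron and Servedio \cite{CRS15} and, independently, Chakraborty, Fischer, Goldhirsh and Matsliah \cite{CFGM13} proposed a stronger kind of access that avoids these barriers.

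\subsection{The conditional sampling model}

\begin{definition}
On input $S\subseteq[N]$, the oracle $\COND_D$ returns each $x\in S$ with probability $D(x)/D(S)$, using fresh randomness. The oracle $\PCOND_D$ does the same, but accepts only $S=[N]$ and sets of size two.
\end{definition}

We adopt the strict convention of \cite{CRS15}, under which a query with $D(S)=0$ makes the algorithm fail. Our algorithms never make such a query.

\subsection{Our results}

The main theorem of \cite{CRS15}, announced in its abstract, is that the four tasks above have the query complexities in the third column of Table~\ref{tab}. We obtain all six bounds from the following statement. Throughout, $N\ge2$ and $0<\eps\le1/2$, and $\calU$ is the uniform distribution on $[N]$.

\begin{theorem}\label{thm:main}
In each of the following settings, $\dtv(D_1,D_2)$ can be estimated to within $\pm\eps$, with probability at least $2/3$, using the stated number of queries in the worst case.
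\begin{enumerate}
\item[(a)] $D_2=\calU$, with $\PCOND$ access to $D_1$: \ $O\big(\eps^{-2}\log^2\frac1\eps\big)$ queries.
\item[(b)] $D_2$ is any explicitly given distribution, with $\COND$ access to $D_1$: \ $O\big(\eps^{-2}\log^3\frac1\eps\big)$ queries.
\item[(c)] Both are unknown, with $\PCOND$ access to each: \ $O\big(\eps^{-2}\log\frac N\eps\,\log^2\frac{\log N}\eps\big)$ queries.
\end{enumerate}
\end{theorem}

To test $D_1=D_2$ against $\dtv(D_1,D_2)\ge\eps$, estimate the distance to within $\eps/3$ and accept when the estimate is below $\eps/2$. Part (c) also applies when one distribution is known, or when full $\COND$ access is available. Theorem~\ref{thm:main} therefore gives the last column of the table.

\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|c|c|}\hline
\bf Task & \bf Oracle & \bf Bound in \cite{CRS15} & \bf Theorem~\ref{thm:main}\\\hline
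Test uniformity & \PCOND & $\tO(1/\eps^2)$ & (a) $\tO(1/\eps^2)$\\\hline
Estimate the distance to uniformity & \PCOND & $\tO(1/\eps^{20})$ & (a) $\tO(1/\eps^2)$\\\hline
Test equivalence to a known distribution & \COND & $\tO(1/\eps^4)$ & (b) $\tO(1/\eps^2)$\\
 & \PCOND & $\tO((\log^4N)/\eps^4)$ & (c) $\tO((\log N)/\eps^2)$\\\hline
Test equivalence of two unknown distributions & \COND & $\tO((\log^5N)/\eps^4)$ & (c) $\tO((\log N)/\eps^2)$\\
 & \PCOND & $\tO((\log^6N)/\eps^{21})$ & (c) $\tO((\log N)/\eps^2)$\\\hline
\end{tabular}
\caption{The upper bounds of \cite{CRS15} for general and pair queries, and the bounds proved here.}\label{tab}
\end{table}

The lower bounds in \cite{CRS15}, and its results on interval queries, are separate theorems that we do not treat.

\subsubsection{The idea of the proof}

Fix a point $x$, and suppose that we sample $y\sim D_1$ and then query both oracles on $\{x,y\}$. The chance that we sampled a given $y\ne x$, that the $D_1$-oracle answers $x$, and that the $D_2$-oracle answers $y$ is
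\[
D_1(x)\cdot\frac{D_1(y)\,D_2(y)}{(D_1(x)+D_1(y))\,(D_2(x)+D_2(y))}.
\]
The fraction is symmetric in the two distributions. Summing over $y$, the experiment and its mirror image succeed with probabilities $D_1(x)W$ and $D_2(x)W$ for the same $W$. So we can estimate $D_1(x)/D_2(x)$ without learning $D_1(x)$, $D_2(x)$ or $W$.

It remains to see that successes are frequent enough. Roughly, each $y$ whose mass is comparable to that of $x$ contributes its own mass to the success probability. When $D_2$ is known, we can bring in the lighter points too, by grouping them into blocks as heavy as $x$. This choice of blocks is the only thing that depends on the setting.

\subsection{Earlier proofs and the sources of our ideas}

The proofs in \cite{CRS15} use a different algorithm for each row of Table~\ref{tab}. Their tools include approximate comparisons, estimates of the weight of a neighborhood, a search for a reference point, and a simulated evaluation oracle.

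Falahatgar, Jafarpour, Orlitsky, Pichapati and Suresh \cite{FJOPS15} test equivalence to a known distribution with $\tO(1/\eps^2)$ queries. They locate a discrepant point and then distinguish three cases, each with its own test; one of these calls a separate tester for near-uniform distributions. Narayanan \cite{Nar21} estimates the distance to uniformity with $\tO(1/\eps^2)$ pair queries, by finding a reference point, estimating its mass, and comparing other points with it. With a further argument he estimates the distance to a known distribution using $\tO(1/\eps^4)$ queries. He asks whether $\tO(1/\eps^2)$ suffice, and part (b) shows that they do. Kamath \cite{Kam26} tests two unknown distributions with $\tO((\log N)/\eps^2)$ non-adaptive queries on large sets. His analysis combines a structural lemma and a chi-squared test from \cite{FJOPS15} with a study of random subsets.

Our proof needs no reference point, no estimate of an individual mass, and no structural lemma about distributions that are far apart. We know of no earlier proof of (b) or (c). Some later bounds have a better dependence on $N$, and we do not recover them. These are $\tO(\sqrt{\log N}/\eps^2)$ pair queries for testing against a known distribution \cite{Nar21}, and about $\log\log N$ general queries for two unknown distributions \cite{FJOPS15,AFL25}.

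Several ingredients are borrowed. Grouping lighter points into blocks comes from \cite{CRS15,FJOPS15}, and bucketing by mass goes back to \cite{BFFKRW01}. Estimating distance by averaging a truncated likelihood ratio is from \cite{CR14}. Averaging pair comparisons over a random partner appears in \cite{Nar21}. The cancellation of $W$ is an instance of the bridge sampling identity of Bennett \cite{Ben76} and Meng and Wong \cite{MW96}. Conditioning on a success to obtain a ratio of biases is the two-coin algorithm, or Bernoulli race \cite{GLR17,DHKN17}. Our last step is multilevel Monte Carlo \cite{Hei01,Gil08}, which Price, Tian, Xun and Zhu \cite{PTXZ26} have applied to variation distance under prefix queries. What we add is the three-query experiment that realizes the two coins, together with its error analysis.

\section{Preliminaries}

Logarithms are to base $2$ unless written $\ln$. Define
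\[
\omega(x)=\min\{D_1(x),D_2(x)\},\qquad \omega(S)=\sum_{x\in S}\omega(x),
\]
and, when $D_2(x)>0$, let $g(x)=\min\{1,D_1(x)/D_2(x)\}$. Then
\begin{equation}\label{eq:tv}
\dtv(D_1,D_2)=\tfrac12\|D_1-D_2\|_1=1-\omega([N])=1-\E_{X\sim D_2}[g(X)].
\end{equation}
When $D_2$ is explicitly given, the algorithm answers its own queries to $D_2$.

For $T\sim\Bin(m,s)$ with $s>0$, the identity $\binom mt\frac1{t+1}=\binom{m+1}{t+1}\frac1{m+1}$ gives
\begin{equation}\label{eq:bin}
\E\Big[\frac1{T+1}\Big]=\frac{1-(1-s)^{m+1}}{(m+1)s}\le\min\Big\{1,\frac1{ms}\Big\}.
\end{equation}

\section{Three procedures}\label{sec:proc}

Suppose that for each $x$ with $D_2(x)>0$ the algorithm has a partition $\calP_x$ of $[N]$ into \emph{blocks}. The partitions are chosen in Sections~\ref{sec:unif}--\ref{sec:unknown}; the reader may think of all blocks as singletons. For the analysis only, let $G_x$ be the union of those blocks $B\in\calP_x$ that satisfy
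\begin{equation}\label{eq:comparable}
\tfrac12D_2(x)\le D_2(B)\le2D_2(x).
\end{equation}

\subsection{The procedure \textsc{Flip}}

This procedure implements the two coins, indexed by $i\in\{1,2\}$. The block that it selects may contain $x$.

\begin{algorithm}[ht]
\caption{\textsc{Flip}$(i,x)$}
Draw $y\sim D_i$. Let $B$ be the block of $\calP_x$ containing $y$, and let $S=B\cup\{x\}$\;
Draw $u$ from $\COND_{D_i}(S)$ and $v$ from $\COND_{D_{3-i}}(S)$\;
Return \emph{heads} if $u=x$ and $v\in B$, and \emph{tails} otherwise\;
\end{algorithm}

If all blocks are singletons, $\PCOND$ oracles suffice: either $|S|=2$, or $S=\{x\}$ and both answers are known without a query.

\begin{lemma}\label{lem:flip}
Suppose $\omega(x)>0$, and let $a_i$ be the probability that \textsc{Flip}$(i,x)$ returns heads. Then $a_1=D_1(x)W$ and $a_2=D_2(x)W$ for some $W>0$, and $a_1+a_2\ge\omega(G_x)/6$.
\end{lemma}

\begin{proof}
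Writing $S=B\cup\{x\}$ in each term, we have
\[
a_i=\sum_{B\in\calP_x}D_i(B)\cdot\frac{D_i(x)}{D_i(S)}\cdot\frac{D_{3-i}(B)}{D_{3-i}(S)}=D_i(x)W,
\qquad\text{where }W=\sum_{B\in\calP_x}\frac{D_1(B)D_2(B)}{D_1(S)D_2(S)}.
\]
The block containing $x$ contributes $1$ to $W$, so $W>0$. For a block satisfying \eqref{eq:comparable}, we have $D_2(B)/D_2(S)\ge1/3$ and
\[
\big(D_1(x)+D_2(x)\big)\frac{D_1(B)}{D_1(S)}
\ \ge\ \frac{D_1(x)+D_2(x)}{D_1(x)+D_1(B)}\,D_1(B)
\ \ge\ \min\{D_1(B),D_2(x)\}\ \ge\ \frac{\omega(B)}2 .
\]
The middle step is the inequality $\frac{p+q}{p+r}\,r\ge\min\{r,q\}$ for $p>0$ and $q,r\ge0$. So this block contributes at least $\omega(B)/6$ to $a_1+a_2=(D_1(x)+D_2(x))W$.
\end{proof}

\subsection{The procedure \textsc{Estimate-Ratio}}

We estimate $g(x)$ by counting heads in $m$ flips. The procedure is only run on points $x$ drawn from $D_2$.

\begin{algorithm}[ht]
\caption{\textsc{Estimate-Ratio}$(x,m)$}
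Draw $m_1\sim\Bin(m,1/2)$\;
Run \textsc{Flip}$(1,x)$ $m_1$ times, obtaining $H_1$ heads. If $H_1=0$, return $0$\;
Run \textsc{Flip}$(2,x)$ $m-m_1$ times, obtaining $H_2$ heads\;
Return $\min\{1,H_1/(H_2+1)\}$\;
\end{algorithm}

The procedure makes at most $3m$ queries, and none is on a set of mass zero. Indeed, in \textsc{Flip}$(1,x)$ the set $S$ contains both $y\sim D_1$ and $x\sim D_2$. The second coin is used only after the $D_1$-oracle has returned $x$, and then $x$ has positive mass under both distributions.

The error will be measured by a nondecreasing function $\Lambda\ge1$ such that
\begin{equation}\label{eq:Lambda}
\sum_{x:\,\omega(x)>0}\omega(x)\min\Big\{m,\frac1{\omega(G_x)}\Big\}\le\Lambda(m)\qquad\text{for all integers }m\ge1,
\end{equation}
where $1/0=\infty$.

\begin{lemma}\label{lem:ratio}
Let $X\sim D_2$, and let $Z$ be the output of \textsc{Estimate-Ratio}$(X,m)$. If \eqref{eq:Lambda} holds, then $\E[(Z-g(X))^2]\le192\,\Lambda(m)/m$.
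\end{lemma}

\begin{proof}
Condition on $X=x$. If $D_1(x)=0$, then $Z=0=g(x)$, so assume $\omega(x)>0$. The early exit does not affect the output, so we ignore it. The counts $H_1,H_2$ are then distributed as in $m$ independent flips, each of a uniformly chosen coin. By Lemma~\ref{lem:flip},
\[
T:=H_1+H_2\sim\Bin(m,s)\quad\text{with }s=\frac{a_1+a_2}2\ge\frac{\omega(G_x)}{12},
\]
and given $T$ we have $H_1\sim\Bin(T,\theta)$, where $\theta=D_1(x)/(D_1(x)+D_2(x))$.

The function $\phi(t)=\min\{1,t/(1-t)\}$ is $4$-Lipschitz on $[0,1)$. Since $Z=\phi(H_1/(T+1))$ and $g(x)=\phi(\theta)$,
\[
\E\big[(Z-g(x))^2\mid T\big]\le16\,\E\Big[\Big(\frac{H_1}{T+1}-\theta\Big)^2\Bigm| T\Big]
=16\,\frac{T\theta(1-\theta)+\theta^2}{(T+1)^2}\le\frac{16\,\theta}{T+1}.
\]
Now average over $T$ using \eqref{eq:bin}, and over $x$ using $D_2(x)\theta\le\omega(x)$:
\[
\E[(Z-g(X))^2]\le16\sum_{x:\,\omega(x)>0}\omega(x)\min\Big\{1,\frac{12}{m\,\omega(G_x)}\Big\}\le\frac{192\,\Lambda(m)}m.\qedhere
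\]
\end{proof}

\begin{remark}
By \eqref{eq:tv}, the average of $n$ independent copies of $1-Z$ estimates $\dtv(D_1,D_2)$ with mean squared error at most $1/n+192\Lambda(m)/m$. For the functions $\Lambda$ found below, this already gives Theorem~\ref{thm:main} with $\eps^{-4}$ in place of $\eps^{-2}$, up to logarithms. That covers every bound of \cite{CRS15} in Table~\ref{tab} except the first. The next procedure saves the remaining factor.
\end{remark}

\subsection{The procedure \textsc{Estimate-Distance}}

We write an accurate estimate as a crude one plus a sum of corrections. The expensive corrections have small variance, so few copies of them are needed.

\begin{algorithm}[ht]
\caption{\textsc{Estimate-Distance}$(k)$}
\For{$j=0,\dots,k$}{
Generate $2^{k-j}$ independent copies of the following variable $Y_j$. Draw $X\sim D_2$, and set
$Y_j=\textsc{Estimate-Ratio}(X,2^j)-\textsc{Estimate-Ratio}(X,2^{j-1})$, omitting the second term when $j=0$\;
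Let $\overline Y_j$ be the average of the copies\;
}
Return $\hat d=1-\sum_{j=0}^k\overline Y_j$\;
\end{algorithm}

\begin{lemma}\label{lem:dist}
Suppose that \eqref{eq:Lambda} holds, and let $k$ be the least positive integer with $2^k\ge5000\,k\Lambda(2^k)/\eps^2$. Then \textsc{Estimate-Distance}$(k)$ makes $O(k^2\Lambda(2^k)/\eps^2)$ queries, and $|\hat d-\dtv(D_1,D_2)|\le\eps$ with probability at least $2/3$.
\end{lemma}

\begin{proof}
Each value of $j$ costs $O(2^k)$ queries, and $2^k=O(k\Lambda(2^k)/\eps^2)$ by the minimality of $k$. This gives the query bound.

Put $c=192\,\Lambda(2^k)$, and let $Z_j$ denote \textsc{Estimate-Ratio}$(X,2^j)$. By Lemma~\ref{lem:ratio}, $\E[(Z_j-g(X))^2]\le c2^{-j}$ for $j\le k$. The means telescope to $\E[\hat d]=1-\E[Z_k]$, so by \eqref{eq:tv} the squared bias of $\hat d$ is at most $c2^{-k}$. We have $Y_0\in[0,1]$, and for $j\ge1$,
\[
\E[Y_j^2]\le2\,\E[(Z_j-g(X))^2]+2\,\E[(Z_{j-1}-g(X))^2]\le6c2^{-j}.
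\]
Hence each $\overline Y_j$, including $\overline Y_0$, has variance at most $6c2^{-k}$. These averages are independent, so
\[
\E\big[(\hat d-\dtv(D_1,D_2))^2\big]\le\big(c+1+6ck\big)2^{-k}\le8ck\,2^{-k}\le\eps^2/3,
\]
where we used the sharper bound $2^{-k}$ for the variance of $\overline Y_0$. Markov's inequality completes the proof.
\end{proof}

To prove Theorem~\ref{thm:main}, it remains to choose the partitions and verify \eqref{eq:Lambda}.

\section{The uniform distribution}\label{sec:unif}

\subsection{Estimating the distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Use singleton blocks. All of them satisfy \eqref{eq:comparable}, so $G_x=[N]$ and \eqref{eq:Lambda} holds with $\Lambda=1$. Apply Lemma~\ref{lem:dist}, in which $k=O(\log(1/\eps))$.
\end{proof}

\subsection{A direct $O(1/\eps^2)$-query tester}

This subsection is not needed for Theorem~\ref{thm:main}. If one only wants to test uniformity, there is a shorter argument, and it matches the $\Omega(1/\eps^2)$ lower bound of \cite{CRS15} up to a constant. It is a variant of Levin's work investment strategy (see \cite{Gol17}), with a threshold that grows from one sample to the next as in \cite{FJOPS15}.

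\begin{theorem}
Uniformity of $D$ can be tested with $O(1/\eps^2)$ queries to $\PCOND_D$.
\end{theorem}

\begin{proof}
For $x\sim D$ and $y\sim\calU$, let $\delta=(D(x)-D(y))/(D(x)+D(y))$. A query on $\{x,y\}$ gives a $\pm1$ variable with mean $\delta$; if $x=y$, use a fair coin. Symmetrizing in $x$ and $y$, and then using the triangle inequality,
\[
\E|\delta|=\frac1{2N}\sum_{x,y}|D(x)-D(y)|\ge\frac12\sum_x\Big|D(x)-\frac1N\Big|=\dtv(D,\calU).
\]
For $i=1,\dots,n=\lfloor(4/\eps)^{3/2}\rfloor$, let $t_i=\eps i^{2/3}/4$. Draw a fresh pair, with value $\delta_i$, and estimate $\delta_i$ by averaging $\lceil8t_i^{-2}\ln(20i^2)\rceil$ such variables. Reject if, for some $i$, the estimate exceeds $t_i/2$ in absolute value. The number of queries is $O(n+\eps^{-2}\sum_i i^{-4/3}\ln(20i^2))=O(\eps^{-2})$. By Hoeffding's inequality, except with probability $\sum_i1/(10i^2)<1/6$, the $i$th error is less than $t_i/2$ for every $i$. Call this event $E$.

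\smallskip\noindent{\bf Completeness:} If $D=\calU$, then every $\delta_i$ is $0$, and the tester accepts on $E$.

\smallskip\noindent{\bf Soundness:} If $\dtv(D,\calU)\ge\eps$, then $|\delta|\le1$ and Jensen's inequality give
\[
\sum_{i=1}^n\Pr[|\delta_i|\ge t_i]=\E\big\lfloor(4|\delta|/\eps)^{3/2}\big\rfloor\ge4^{3/2}-1=7.
\]
So some $|\delta_i|\ge t_i$ except with probability $e^{-7}$, and in that case the tester rejects on $E$.
\end{proof}

\section{A known distribution}\label{sec:known}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Relabel the domain so that $D_2(1)\le\dots\le D_2(N)$. To form $\calP_x$, add the points $1,2,\dots,x$ in order to a current block. Close that block and start a new one as soon as its $D_2$-mass reaches $D_2(x)$. The point $x$ closes the last block, so nothing is left over. The points after $x$ form singletons.

No point of $[x]$ is heavier than $x$, so every closed block has mass in $[D_2(x),2D_2(x))$. Thus $G_x\supseteq[x]$. Let $t_x=\omega([x])$ and $t_0=0$. The left side of \eqref{eq:Lambda} is at most
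\[
\sum_{x}(t_x-t_{x-1})\min\{m,1/t_x\}\le\int_0^1\min\{m,1/t\}\,dt=1+\ln m.
\]
Apply Lemma~\ref{lem:dist} with $\Lambda(m)=1+\ln m$. Both $k$ and $\Lambda(2^k)$ are $O(\log(1/\eps))$.
\end{proof}

\section{Two unknown distributions}\label{sec:unknown}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Use singleton blocks, which require no knowledge of $D_2$. Fix $m$, let $J=\lceil\log(Nm)\rceil$, and consider the buckets
\[
K_j=\{x:2^{-j}<D_2(x)\le2^{1-j}\},\qquad j=1,\dots,J.
\]
If $x\in K_j$, then $G_x\supseteq K_j$, so each bucket contributes at most $1$ to the sum in \eqref{eq:Lambda}. A point in no bucket has $\omega(x)\le1/(Nm)$, so these points together contribute at most $1$. Apply Lemma~\ref{lem:dist} with $\Lambda(m)=2+\log(Nm)$. Then $k=O(\log((\log N)/\eps))$ and $\Lambda(2^k)=O(\log(N/\eps))$.
\end{proof}

\section{Conclusion}

A single pair of coins yields all the upper bounds of \cite{CRS15} for general and pair queries. The dependence on the domain enters only through the sum in \eqref{eq:Lambda}. We leave two questions open. Can the logarithmic factors in parts (a) and (b) be removed? And with pair queries, does testing two unknown distributions require about $\log N$ queries, or do about $\sqrt{\log N}$ suffice, as they do when one distribution is known \cite{Nar21}?

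\end{document}
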